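\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nb}{{\mathbb{N}}}
\newcommand{\Rb}{{\mathbb{R}}}
\newcommand{\Zb}{{\mathbb{Z}}}
\newcommand{\Cb}{{\mathbb{C}}}

\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\O{{\mathcal O}}
\def\U{{\mathcal U}}

\def\Ad{\operatorname{Ad}}
\def\id{\operatorname{id}}
\def\av{\operatorname{av}}
\def\aut{\operatorname{Aut}}
\def\out{\operatorname{Out}}
\def\inn{\operatorname{Inn}}
\def\ainn{\overline{\operatorname{Inn}}}
\def\dist{\operatorname{dist}}
\def\dk{d_{\rm KK}}

\begin{document}

\title{On Inner Conjugacy of Subalgebras of the Cuntz Algebra and of Other Simple $C^*$-Algebras}
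\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that two conjugates of the standard MASA $\D_n$ of the Cuntz algebra $\O_n$ are inner
conjugate if and only if they have the same central sequences, and that they cannot be classified
by countable structures. We also determine all $C^*$-subalgebras of a separable, simple, unital
$C^*$-algebra whose images under approximately inner automorphisms are mutually inner conjugate.
They are the direct sums of a finite dimensional algebra and the commutant, in a corner, of a finite
dimensional algebra. For any other subalgebra these images are not classifiable by countable
structures, and each outer automorphism moves a generic image out of its inner conjugacy class.
\end{abstract}

\noindent {\bf MSC 2020}: 46L40, 46L05, 03E15


\section{Introduction}

This paper is motivated by the problem of classifying, up to inner conjugacy, the images of the
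standard MASA (maximal abelian subalgebra) $\D_n$ under automorphisms of the Cuntz algebra $\O_n$.
The problem goes back to a question of Cuntz, recorded by Conti, Hong and Szyma\'nski in \cite{CHS}.
Their main theorem concerns a Bogolubov automorphism $\lambda_z$ which does not preserve $\D_n$. It
says that $\lambda_z(\D_n)a=a\D_n$ forces $a=0$, and it implies that there are uncountably many
classes. This was extended to quasi-free automorphisms of graph algebras in \cite{HHS1,HHMS}, and
\cite{HHMS} also treats images of the core UHF-subalgebra under polynomial automorphisms. In
\cite{HHS2}, Hayashi, Hong and Szyma\'nski obtained further examples from an obstruction modelled on
Popa's intertwining criterion. All these results give sufficient conditions for the failure of inner
conjugacy, for particular subalgebras of graph algebras.

We first give a necessary and sufficient condition, valid for all automorphisms of $\O_n$.
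The MASA $\alpha(\D_n)$ is inner conjugate to $\D_n$ exactly when there is a non-zero intertwiner
between them, and exactly when they contain the same central sequences of $\O_n$, up to null
sequences. This can be tested on ergodic averages of the canonical shift, see Theorem \ref{main} and
Corollary \ref{invariant}. The theorem of \cite{CHS} then follows from a short computation.

Next we ask for which inclusions $B\subseteq A$ conjugacy differs from inner conjugacy. We conjugate
by approximately inner automorphisms, which is no restriction for $\O_n$. Theorem \ref{dichotomy}
gives the complete answer for an arbitrary $C^*$-subalgebra $B$ of a separable, simple, unital
$C^*$-algebra $A$, nuclear or not. Either $B$ is the direct sum of a finite dimensional algebra and the
commutant of a finite dimensional algebra in a corner of $A$, and there is one class, or there are
continuum many classes and they cannot be classified by countable structures. The second case
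includes $\D_n\subseteq\O_n$. For MASAs we also remove the simplicity assumption, see Theorem
\ref{masas}. Finally, in the second case of the dichotomy, every outer automorphism of $A$ moves a
generic conjugate of $B$ out of its inner conjugacy class, see Theorem \ref{outer}.

Non-classification of automorphisms modulo inner ones is due to Phillips, \cite{Ph}, and Lupini,
\cite{L}, and we use Lupini's way of applying Hjorth's turbulence theory. For Cartan subalgebras of
certain $II_1$ factors, non-classification results were obtained in \cite{SV,Sp}. Our construction of
almost central elements is a variant of the one of Kishimoto, Ozawa and Sakai, \cite{KOS}. The main
new step towards the dichotomy is Proposition \ref{rigidtame}, which describes the subalgebras that
are asymptotically normalized by central sequences.


\section{Notation and preliminaries}

Throughout, $A$ is a separable unital $C^*$-algebra with unitary group $\U(A)$, and $(B)_1$ is the closed
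unit ball of $B$. For $C^*$-subalgebras $B,C$ of $A$ we write $B\sim C$ if they are
{\em inner conjugate}, that is, $C=uBu^*$ for some $u\in\U(A)$. The closure $\ainn(A)$ of the group
$\inn(A)$ of inner automorphisms in the point-norm topology of $\aut(A)$ is a Polish group.

The Kadison--Kastler distance $\dk(B,C)$ is the Hausdorff distance between $(B)_1$ and $(C)_1$.
If $(u_j)$ is dense in $\U(A)$ and $\epsilon>0$, then
\begin{equation}\label{cover}
\{\alpha\in\aut(A) : \alpha(B)\sim C\}\subseteq
\bigcup_j\{\alpha\in\aut(A) : \dk(\alpha(B),u_jCu_j^*)\leq\epsilon\}.
\end{equation}
The sets in this union are closed, since $\alpha(a)$ and $\alpha^{-1}(a)$ depend continuously on
$\alpha$ for each $a\in A$.

A bounded sequence $(x_k)$ in $A$ is {\em central} if $\|[x_k,a]\|\to0$ for all $a\in A$. We fix a dense
sequence $(a_j)$ in the self-adjoint part of $(A)_1$ and put
$$ \C_m=\{h=h^*\in(A)_1 : \|[h,a_j]\|\leq 1/m \text{ for } j\leq m\}. $$
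For an irreducible representation $\pi$ on $H_\pi$, the set $\C_m(\pi)\subseteq B(H_\pi)$ is defined
in the same way, with $\pi(a_j)$ in place of $a_j$. We identify $B(H_\pi)$ with a direct summand of
$A^{**}$. Representations and automorphisms are extended normally to $A^{**}$ without change of
notation.

\begin{lemma}\label{central}
Let $\pi$ be an irreducible representation of $A$.
\begin{itemize}
\item[(1)] Each $T\in\C_m(\pi)$ lies in the weak$^*$ closure of $\C_m$ in $A^{**}$.
\item[(2)] If $H_0\subseteq H_\pi$ is finite dimensional, then there is a positive $T\in\C_m(\pi)$
of rank at most $(m+1)^{2m}\dim H_0$ which acts as the identity on $H_0$.
\item[(3)] Let $y\in B(H_\pi)$. If for every $\epsilon>0$ there is an $m$ such that
$\|[T,y]\|\leq\epsilon$ for all finite rank $T\in\C_m(\pi)$, then $y\in\pi(A)$.
\end{itemize}
\end{lemma}
{\em Proof.}
(1) Give $A$ the equivalent norm induced by the embedding
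$h\mapsto(h,m[h,a_1],\ldots,m[h,a_m])$ into the $C^*$-algebra $A^{m+1}$. The bidual norm is given by
the same formula. Now apply Goldstine's theorem and take real parts.

(2) Put $H_{l+1}=H_l+\sum_{j\leq m}\pi(a_j)H_l$, and let $T$ be the average of the projections onto
$H_0,\ldots,H_{2m-1}$. For $j\leq m$, the operator $\pi(a_j)$ is block tridiagonal with respect to
$H_0,H_1\ominus H_0,\ldots,H_{2m-1}^\perp$. On consecutive blocks $T$ takes scalar values which differ
by $1/(2m)$. Hence $\|[T,\pi(a_j)]\|\leq1/m$.

(3) Take $\epsilon,m$ as in the hypothesis and $T\in\C_{2m}(\pi)$. By (2), there are finite rank
$K_l\in\C_{4m}(\pi)$ tending strongly to $1$. Since $K_lTK_l\in\C_m(\pi)$, we get
$\|[T,y]\|\leq\epsilon$. Thus $y$ asymptotically commutes, in norm, with every bounded sequence of
operators which asymptotically commutes with each element of $\pi(A)$. Hadwin's asymptotic double
commutant theorem, \cite{Had}, says that such a $y$ belongs to $\pi(A)$.
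\hfill$\Box$

\medskip
Let $\omega$ be the pure state given by a unit vector $\xi\in H_\pi$, and let
$s_\omega\in B(H_\pi)\subseteq A^{**}$ be the projection onto $\Cb\xi$. A decreasing sequence $(e_k)$
of positive contractions in $A$ {\em peaks at} $\omega$ if its weak$^*$ limit is $s_\omega$. In that
case Dini's theorem, applied to $ae_ka^*$ on the state space, gives
\begin{equation}\label{dini}
\|ae_k\|\to0 \quad\text{whenever } \pi(a)\xi=0.
\end{equation}
If $(e_k')$ peaks at a pure state inequivalent to $\omega$, then for all $a\in A$ we have
\begin{equation}\label{excision}
\|e_k(a-\omega(a)1)e_k\|\to0, \qquad \|e_kae_k'\|\to0.
\end{equation}
Indeed, by Kadison's transitivity theorem each middle factor is a sum of two terms, one annihilated by
the limit projection on the left and one by the limit projection on the right. The first relation is the
excision property of \cite{AAP}.

\begin{lemma}\label{spread}
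Let $(e_k)$ peak at $\omega$, and let $T\in\C_m(\pi)$ be positive, of finite rank, with $T\xi=\xi$.
Choose finitely many $c_i\in A$ with $T=\sum_ic_is_\omega c_i^*$, and put $\Psi(x)=\sum_ic_ixc_i^*$.
Let $\eta>0$. Then for all large $k$ and all self-adjoint contractions $x\in A$ with $e_kx=x$ we have
$$ \Psi(x)\in2\C_m \quad\text{and}\quad \|e_k\Psi(x)-x\|\leq\eta. $$
\end{lemma}
{\em Proof.}
The $c_i$ exist because $\pi(A)\xi=H_\pi$. It suffices to consider an arbitrary sequence of self-adjoint
contractions $x_k=e_kx_k$. We claim that for finitely many $b_i,g_i\in A$,
$$ \limsup_k\Big\|\sum_ib_ix_kg_i^*\Big\|\leq\|R\|, \quad\text{where } R=\sum_ib_is_\omega g_i^*. $$
By (\ref{dini}), the sequence $\sum_ib_ix_kg_i^*$ depends, modulo null sequences, only on $R$. So we may
assume that the vectors $\pi(b_i)\xi$ are orthonormal and that the vectors $\pi(g_i)\xi$ are orthogonal,
of length at most $\|R\|$. By (\ref{excision}), the rows $(b_ie_k)_i$ and $(g_ie_k)_i$ then have norms at
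most $1+o(1)$ and $\|R\|+o(1)$. Since $x_k=e_kx_ke_k$, the claim follows.

Applying the claim to $T$ and to $[T,a_j]$, $j\leq m$, we get $\Psi(x_k)\in2\C_m$ for large $k$. Put
$c=\sum_i\overline{\omega(c_i)}c_i$. Then $e_k\Psi(x_k)-x_kc^*\to0$ by (\ref{excision}). As
$\pi(c)\xi=T\xi=\xi$, we also have $x_kc^*-x_k\to0$ by (\ref{dini}).
\hfill$\Box$

\medskip
For $2\leq n<\infty$, let $S_1,\ldots,S_n$ be the generating isometries of $\O_n$, \cite{Cun1}. For a
word $\mu$ of length $|\mu|=k$ we write $S_\mu=S_{\mu_1}\cdots S_{\mu_k}$ and $P_\mu=S_\mu S_\mu^*$.
The projections $P_\mu$ generate the MASA $\D_n=C(X_n)$, where $X_n=\{1,\ldots,n\}^\Nb$. The conditional
expectation $\Phi:\O_n\to\D_n$ annihilates $S_\mu S_\nu^*$ for $\mu\neq\nu$. We put
$$ \varphi(a)=\sum_{i=1}^nS_iaS_i^*, \qquad \av_k=\frac1k\sum_{j=0}^{k-1}\varphi^j. $$
A bounded sequence $(x_k)$ in $\O_n$ is central if and only if $\varphi(x_k)-x_k\to0$.
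The class $[1]$ has order $n-1$ in $K_0(\O_n)$, \cite{Cun2}, and $\aut(\O_n)=\ainn(\O_n)$, \cite{R,NCP}.

Let $\sigma$ be the shift on $X_n$. For $x\in X_n$, let $[x]$ be the set of all points $\mu\sigma^k(x)$,
and let $\pi_x$ be the representation on $\ell^2([x])$ given by $\pi_x(S_i)\delta_y=\delta_{iy}$. Write
$x|k$ for the first $k$ letters of $x$, and $\chi_x$ for the weak$^*$ limit of $P_{x|k}$. The $\chi_x$
are precisely the minimal projections of $\D_n^{**}$.

We call $x$ {\em aperiodic} if it is not eventually periodic. Then
$\chi_xa\chi_x=\Phi(a)(x)\chi_x$ for $a\in\O_n$, as one checks on the elements $S_\mu S_\nu^*$. Hence
$\chi_x$ is minimal in $\O_n^{**}$, $\pi_x$ is irreducible, and $(P_{x|k})$ peaks at the vector state of
$\delta_x$. If instead $x=\mu\nu\nu\cdots$, then $\chi_x\O_n^{**}\chi_x$ is infinite dimensional. Indeed,
for every $t$ of modulus one, $\chi_xS_{\mu\nu}S_\mu^*\chi_x$ has the eigenvalue $t^{|\nu|}$ in the
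representation $S_i\mapsto t\pi_x(S_i)$.


\section{Conjugacy of MASAs in $\O_n$}

We begin with two elementary facts. First, for $a\in\O_n$ we have
\begin{equation}\label{distance}
\|a-\Phi(a)\|\leq2\sup\{\|[a,p]\| : p \text{ a projection in }\D_n\}.
\end{equation}
Indeed, $\sum_{|\mu|=k}P_\mu aP_\mu$ is an average of elements $(1-2p)a(1-2p)$, and it tends weakly
to $\Phi(a)$ in the faithful representation $\pi_x$, for aperiodic $x$. Second, by functional calculus,
a projection at distance at most $\delta<1/4$ from a commutative $C^*$-subalgebra is within $2\delta$ of
a unique projection of that subalgebra.

\begin{lemma}\label{normalizer}
Let $0<\epsilon\leq1/20$ and $w\in\U(\O_n)$. If $\|[wpw^*,q]\|\leq\epsilon$ for all projections
$p,q\in\D_n$, then there is a unitary $v\in\O_n$ with $v\D_nv^*=\D_n$ and $\|w-v\|\leq16\epsilon$.
\end{lemma}
{\em Proof.}
By (\ref{distance}), for each projection $p\in\D_n$ there is a unique projection $\beta(p)\in\D_n$ with
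$\|wpw^*-\beta(p)\|\leq4\epsilon$. Commuting projections at distance less than $1$ coincide, and
$12\epsilon<1$, so $\beta$ preserves products and complements. The same construction for $w^*$ gives an
inverse of $\beta$. Hence there is a homeomorphism $g$ of $X_n$ with $\beta(1_U)=1_{g(U)}$ for all clopen
sets $U$. Passing to limits, we get $\|w\chi_yw^*-\chi_{g(y)}\|\leq1/5$. Thus $g(y)\in[y]$, the
coordinate of $\pi_y(w)\delta_y$ at $g(y)$ has modulus at least $4/5$, and all other coordinates have
modulus at most $1/5$.

Choose $k$ and a finite sum $w_0=\sum_{|\nu|=k}\sum_\mu c_{\mu,\nu}S_\mu S_\nu^*$ with $\|w-w_0\|<1/5$.
If $y=\nu y'$ is aperiodic and $|\nu|=k$, then
$\pi_y(w_0)\delta_y=\sum_\mu c_{\mu,\nu}\delta_{\mu y'}$, and the points $\mu y'$ are distinct.
So there is exactly one word $\mu=\mu(\nu)$ with $|c_{\mu,\nu}|>1/2$, and $g(\nu y')=\mu(\nu)y'$.
By density, this identity holds for all $y'\in X_n$. Therefore $v_0=\sum_{|\nu|=k}S_{\mu(\nu)}S_\nu^*$ is a
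unitary implementing $\beta$.

Now $\|[v_0^*w,p]\|\leq4\epsilon$ for all projections $p\in\D_n$, so
$\|v_0^*w-\Phi(v_0^*w)\|\leq8\epsilon$ by (\ref{distance}). Hence $\Phi(v_0^*w)$ is invertible and within
$8\epsilon$ of its unitary part $d\in\D_n$. Take $v=v_0d$.
\hfill$\Box$

\begin{lemma}\label{local}
Let $\alpha\in\aut(\O_n)$ and $\E=\alpha(\D_n)$. Suppose that for every $\epsilon>0$ there is a word $\mu$
such that $\dist(p,\E)\leq\epsilon$ for all projections $p\in P_\mu\D_n$. Then $\E\sim\D_n$.
\end{lemma}
{\em Proof.}
Take $\epsilon<1/4$ and a corresponding $\mu$. There is a projection $q\in\E$ with
$\|P_\mu-q\|\leq2\epsilon$, and hence a unitary $z$ with $zP_\mu z^*=q$ and $\|z-1\|\leq4\epsilon$.
Write $\alpha^{-1}(q)=\sum_{i=1}^rP_{\mu_i}$. Since $[q]=[1]$ in $K_0(\O_n)$, we have $r\equiv1$ modulo
$n-1$. By repeatedly splitting cylinders we can therefore write $1=\sum_{i=1}^rP_{\nu_i}$. The isometry
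$s=\alpha(\sum_iS_{\mu_i}S_{\nu_i}^*)$ satisfies $ss^*=q$ and $s^*\E s=\E$. Thus $u=s^*zS_\mu$ is a unitary,
and $\dist(upu^*,\E)\leq9\epsilon$ for all projections $p\in\D_n$.

Consequently there are unitaries $u_k$, $k\geq7$, such that $u_kpu_k^*$ is within $2^{-k}$ of a projection
in $\E$ for every projection $p\in\D_n$. This property survives multiplication of $u_k$ on the right by
a unitary normalizing $\D_n$. As $\E$ is commutative, Lemma \ref{normalizer} applies to $u_k^*u_{k+1}$
with $\epsilon=4\cdot2^{-k}$. So we may arrange, inductively, that $\|u_{k+1}-u_k\|\leq64\cdot2^{-k}$.
The limit $u$ satisfies $u\D_nu^*\subseteq\E$, and equality holds because $\D_n$ is a MASA.
\hfill$\Box$

\begin{theorem}\label{main}
For $\alpha\in\aut(\O_n)$ the following conditions are equivalent.
\begin{itemize}
\item[(1)] $\alpha(\D_n)$ is inner conjugate to $\D_n$.
\item[(2)] There is a non-zero $a\in\O_n$ with $\alpha(\D_n)a\subseteq a\D_n$.
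\item[(3)] $\dist(d_k,\alpha(\D_n))\to0$ for every central sequence $(d_k)$ of $\O_n$ lying in $\D_n$.
\item[(4)] $\displaystyle\lim_{k\to\infty}\ \sup_{d\in(\D_n)_1}\|(\id-\Phi)(\alpha(\av_k(d)))\|=0$.
\end{itemize}
\end{theorem}
{\em Proof.}
Put $\E=\alpha(\D_n)$. Clearly (1) implies (2).

(2)$\Rightarrow$(3). Let $e\in\E$ and $ea=ad$ with $d\in\D_n$. By the Fuglede--Putnam theorem,
$a^*e=da^*$. So for $c\in\D_n$ we have $eaca^*=acda^*=aca^*e$. Since $\E$ is a MASA,
$a\D_na^*\subseteq\E$. In particular $0\neq aa^*\in\E$, so there are $f\in\E$ and $s=\alpha(S_\mu)$ with
$faa^*=ss^*$. If $(d_k)$ is central and lies in $\D_n$, then $s^*fad_ka^*s\in\E$, and this element differs
from $s^*faa^*sd_k=d_k$ by a null sequence.

(3)$\Rightarrow$(1). Fix an aperiodic $x\in X_n$ and put $p_k=P_{x|k}$. Let $\epsilon>0$. By (3), there
is an $m$ such that $\dist(d,\E)\leq\epsilon$ for all $d\in\D_n\cap\C_m$. Join each $y\in[x]$ to
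$\sigma(y)$, and let $\ell(y)$ be the distance from $x$ in the resulting locally finite graph. The finite
rank operator
$$ T=\sum_{y\in[x]}\max\{0,1-\ell(y)/r\}\,\chi_y $$
fixes $\delta_x$ and satisfies $\|[T,\pi_x(S_i)]\|\leq1/r$. So $T\in\C_m(\pi_x)$ for large $r$. In Lemma
\ref{spread} we can take each $c_i$ to be a multiple of some $S_\mu S_\nu^*$, and then
$\Psi(\D_n)\subseteq\D_n$. Hence for all large $k$ and all projections $p\in p_k\D_n$,
\begin{equation}\label{tower}
\|\Psi(p)\|\leq2, \qquad \dist(\Psi(p),\E)\leq2\epsilon, \qquad \|p_k\Psi(p)-p\|\leq\epsilon.
\end{equation}

We first use this with $\epsilon=1/8$. As $\Psi(p_k)\to T$ weak$^*$, there is a self-adjoint
$f\in\E^{**}$ with $\|T-f\|\leq1/4$. The compact operators on $\ell^2([x])$ form a closed ideal of
$\O_n^{**}$ containing $T$, so $(f-1/2)_+$ is a non-zero element of this ideal. Therefore some minimal
projection $\alpha(\chi_y)$ of $\E^{**}$ is a finite rank operator on $\ell^2([x])$. Then
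$\chi_y\O_n^{**}\chi_y$ is finite dimensional, so $y$ is aperiodic and $\alpha(\chi_y)$ has rank one.
Neither (1) nor (3) is affected if $\alpha$ is replaced by $\Ad(u)\alpha$. By Kadison's transitivity
theorem we may thus assume that $\alpha(\chi_y)=\chi_x$. The sequences $p_k\in\D_n$ and
$q_k=\alpha(P_{y|k})\in\E$ now peak at the same state.

For this $\alpha$ and an arbitrary $\epsilon>0$, take $\Psi$ and $k$ as in (\ref{tower}). By (\ref{dini}),
we can choose $l$ with $\|q_l(1-p_k)\|\leq\epsilon$, and then $j\geq k$ with $\|(1-q_l)p_j\|\leq\epsilon$.
For every projection $p\in p_j\D_n$ we obtain
$$ \|q_l\Psi(p)-p\|\leq\|q_l(1-p_k)\Psi(p)\|+\|p_k\Psi(p)-p\|+\|(1-q_l)p\|\leq4\epsilon. $$
Hence $\dist(p,\E)\leq6\epsilon$, and Lemma \ref{local} gives (1).

(1)$\Leftrightarrow$(4). The sequence $(\av_k(d_k))$ is central whenever $(d_k)$ is bounded. If $(d_l)$ is
central, then $\av_k(d_l)-d_l\to0$ as $l\to\infty$, for each fixed $k$. Moreover,
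$\dist(a,\D_n)\leq\|a-\Phi(a)\|\leq2\dist(a,\D_n)$. It follows that (4) is equivalent to (3) for
$\alpha^{-1}$. Finally, (1) holds for $\alpha$ if and only if it holds for $\alpha^{-1}$.
\hfill$\Box$

\begin{corollary}\label{invariant}
Two conjugates of $\D_n$ are inner conjugate if and only if they contain the same central sequences of
$\O_n$, modulo null sequences. An inclusion between these two sets of sequences already suffices.
The relation $\alpha(\D_n)\sim\beta(\D_n)$ on $\aut(\O_n)$ is $F_{\sigma\delta}$.
\end{corollary}
{\em Proof.}
Apply conditions (3) and (4) of Theorem \ref{main} to $\beta^{-1}\alpha$, noting that the supremum in (4) is
a lower semicontinuous function of the automorphism.
\hfill$\Box$

\begin{remark}\rm
Let $z$ be a unitary in ${\rm span}\{S_iS_j^*\}$, and let $\lambda_z(S_i)=zS_i$. If $\lambda_z$ does not preserve
$\D_n$, then $b=(\id-\Phi)(zP_iz^*)\neq0$ for some $i$. Both $\lambda_z$ and $\Phi$ commute with $\varphi$,
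and the self-adjoint elements $\varphi^j(b)$ lie in distinct tensor factors of the core UHF-subalgebra
$\F_n$. Hence
$$ \|(\id-\Phi)(\lambda_z(\av_k(P_i)))\|=\|\av_k(b)\|=\|b\| $$
for all $k$. So (4) fails, and therefore (2) fails. This recovers the main theorem of \cite{CHS}.
\end{remark}


\section{Conjugacy of arbitrary subalgebras}

We return to a general separable unital $A$. Subalgebras need not contain the unit.

\begin{definition}\rm
A $C^*$-subalgebra $B\subseteq A$ is {\em tame} if
$$ B=F_0\oplus(F'\cap pAp), $$
where $F\subseteq A$ is a finite dimensional $C^*$-subalgebra with unit $p$, and
$F_0\subseteq(1-p)A(1-p)$ is a finite dimensional $C^*$-subalgebra. Either summand may be zero.

We call $B$ {\em wild} if the following holds. Let $I$ be any Borel map from $\ainn(A)$ to the space of
countable structures of a countable language, such that $\alpha(B)\sim\beta(B)$ implies
$I(\alpha)\cong I(\beta)$. Then there is a Cantor set $K\subseteq\ainn(A)$ such that the structures
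$I(\alpha)$, $\alpha\in K$, are all isomorphic, while no two of the algebras $\alpha(B)$, $\alpha\in K$,
are inner conjugate.
\end{definition}

Thus the approximately inner images of a wild subalgebra are not classifiable by countable structures
up to inner conjugacy. Taking $I$ constant shows that they form continuum many classes.

We need one auxiliary notion. Let $\theta$ be an automorphism of $A$ or the zero map. We say that $B$ is
{\em $\theta$-rigid} if for every $\epsilon>0$ there is an $m$ such that
\begin{equation}\label{rigid}
\dist([h-\theta(h),b],B)\leq\epsilon, \qquad h\in\C_m,\ b\in(B)_1.
\end{equation}
For $\theta=0$ we simply say {\em rigid}. Non-zero $\theta$ will be needed in Section 5.

If $h,h'$ are self-adjoint contractions, $t>0$ and $w=e^{ith}e^{-ith'}$, then Taylor's formula gives
$\|wbw^*-b-it[h-h',b]\|\leq8t^2\|b\|$. Consequently
\begin{equation}\label{taylor}
\dk(wBw^*,B)\leq2t^2 \quad\Longrightarrow\quad \dist([h-h',b],B)\leq10t \ \text{ for all } b\in(B)_1.
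\end{equation}

\begin{proposition}\label{nonrigid}
If $B$ is not rigid, then $B$ is wild.
\end{proposition}
{\em Proof.}
By (\ref{taylor}), there are $t\in(0,1)$ and a central sequence of self-adjoint contractions $h_k$ with
\begin{equation}\label{far}
\dk(e^{ith_k}Be^{-ith_k},B)>2t^2.
\end{equation}
Passing to a subsequence, we may assume that $\|[h_k,a_j]\|\leq2^{-k}$ and $\|[h_k,h_j]\|\leq2^{-k}$ for
$j\leq k$. For $s\in\Omega=(-1,1)^\Nb$ put $w_k(s)=e^{is_1h_1}\cdots e^{is_kh_k}$. For $j\leq k$, the values
of $\Ad w_k(s)$ and $\Ad w_{k-1}(s)$ at $a_j$ differ by at most $2^{-k}$, and those of their inverses by at
most $(2k+1)2^{-k}$. Hence $\alpha_s=\lim_k\Ad w_k(s)$ exists in $\ainn(A)$ and depends continuously on $s$.

If $s-s'\in\ell^1$, then the unitaries $w_k(s)w_k(s')^*$ converge, since consecutive terms differ by at
most $|s_k-s_k'|$. In this case $\alpha_s(B)\sim\alpha_{s'}(B)$.

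On the other hand, each non-empty open subset of $\Omega$ contains a finitely supported $s$ together with
the sequence $s'$ obtained by putting $t$ in a place $k$ far beyond the support of $s$. Then
$\alpha_{s'}=\alpha_s\Ad(e^{ith_k})$. By (\ref{far}), the closed set $\{s:\dk(\alpha_s(B),C)\leq t^2\}$
therefore has empty interior, for every subalgebra $C$. By (\ref{cover}), the analytic equivalence relation
$\alpha_s(B)\sim\alpha_{s'}(B)$ has meagre classes. The theorems of Kuratowski--Ulam and Mycielski,
\cite[8.41 and 19.1]{Ke}, now show that each comeagre subset of $\Omega$ contains a Cantor set of pairwise
inequivalent points.

The translation action of $\ell^1$ on $\Rb^\Nb$ is turbulent. By Hjorth's theorem, a Borel map from $\Rb^\Nb$
to countable structures which is $\ell^1$-invariant up to isomorphism is thus constant up to isomorphism on a
comeagre set, see \cite[Chapter 3]{Hj} and \cite[Section 3]{L}. Identify $\Rb^\Nb$ with $\Omega$ by applying
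the Lipschitz homeomorphism $\tanh$ in each coordinate. Then this applies to $s\mapsto I(\alpha_s)$, and the
proposition follows.
\hfill$\Box$

\medskip
Suppose that (\ref{rigid}) holds, that $1\in B$, and that $\pi$ is irreducible. The elements of $A^{**}$
within $\epsilon$ of $B^{**}$ form a weak$^*$ closed set. Taking limits in $h$ by Lemma \ref{central}(1),
and then in $b$, we obtain
\begin{equation}\label{bidual}
\dist([T-\theta(T),b],B^{**})\leq\epsilon, \qquad T\in\C_m(\pi),\ b\in(B^{**})_1.
\end{equation}
Write $\pi\theta\perp\pi$ if $\theta=0$ or $\pi\theta$ is inequivalent to $\pi$. In this case $\pi\theta(T)=0$.
With $N=\pi(B)''$, it follows that for $T\in\C_m(\pi)$,
\begin{equation}\label{double}
\|[[T,x],y]\|=\|[[T,y],x]\|\leq2\epsilon, \qquad x\in(N)_1,\ y\in(N')_1.
\end{equation}
In particular, every projection $p$ in the centre of $N$ satisfies
\begin{equation}\label{centre}
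\|[T,p]\|=\|[[T,p],p]\|\leq2\epsilon.
\end{equation}

\begin{proposition}\label{rigidtame}
Let $A$ be simple and $B\subseteq A$ a $C^*$-subalgebra. Suppose that for every irreducible representation
$\pi$ of $A$ there is a $\theta$ such that $B$ is $\theta$-rigid and $\pi\theta\perp\pi$. Then $B$ is tame.
In particular, every rigid subalgebra of $A$ is tame.
\end{proposition}
{\em Proof.}
We may assume that $A$ is infinite dimensional, so that $\pi(A)$ never contains a non-zero compact operator.
A tame subalgebra is a finite direct sum of simple algebras, each either a matrix algebra or the commutant
of a matrix algebra in a corner. So its ideals are tame. Since the hypothesis passes to $B+\Cb1$, we may
also assume that $1\in B$.

\smallskip
{\em Step 1. The algebra $\widehat B=\pi^{-1}(\pi(B)'')\subseteq A$ is tame and independent of the irreducible
representation $\pi$.}

Put $N=\pi(B)''$. By (\ref{centre}) and Lemma \ref{central}(3), the centre of $N$ lies in $\pi(A)$. Being a
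norm separable von Neumann algebra, it is finite dimensional. Let $p$ be one of its minimal projections.
Since $pH_\pi$ is infinite dimensional, so is at least one of the factors $Np$ and $N'p$. Call this factor
$M$ and the other one $M_0$, and choose unitaries $v_j$ of $M$ tending weakly to $0$.

Let $\epsilon,m$ be as in (\ref{rigid}), let $T\in\C_m(\pi)$ have finite rank, and let $y\in(M_0)_1$. The
operator $z=p[T,y]p$ satisfies $\|[z,v_j]\|\leq2\epsilon$ by (\ref{double}). As $z$ is compact, $zv_j\to0$
strongly, and so $\|z\|\leq2\epsilon$. Together with (\ref{centre}), this gives $\|[T,y]\|\leq6\epsilon$.
By Lemma \ref{central}(3), $M_0\subseteq\pi(A)$, and hence $M_0$ is a matrix algebra. Thus $\pi(A)\cap Np$ is
either $M_0$ or $M_0'\cap p\pi(A)p$, and $\widehat B$ is tame.

A tame subalgebra is relatively weakly closed in $A$ in every faithful representation. Since
$B\subseteq\widehat B$, we have $\rho^{-1}(\rho(B)'')\subseteq\widehat B$ for each irreducible $\rho$.
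Equality follows by symmetry.

\smallskip
{\em Step 2. Irreducible representations of $\widehat B$ remain irreducible on $B$, and each pure state of
$\widehat B$ is the only state extending its restriction to $B$.}

Every irreducible representation of $\widehat B$ is contained in $\pi|_{\widehat B}$ for some irreducible
representation $\pi$ of $A$. Since $\pi(B)''=\pi(\widehat B)''$, the first claim follows. The extensions of a
pure state form a closed face of the state space. So for the second claim it suffices to show that two
irreducible representations $\kappa,\kappa'$ of $\widehat B$ on a space $L$ coincide if they agree on $B$.

Choose irreducible representations $\pi,\rho$ of $A$ and isometries $V:L\to H_\pi$, $W:L\to H_\rho$
intertwining $\kappa$ with $\pi|_{\widehat B}$ and $\kappa'$ with $\rho|_{\widehat B}$. If we can take
$\rho=\pi$, then $\kappa=\kappa'$ by weak density of $\pi(B)$ in $\pi(\widehat B)$. This is possible when $L$ is
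finite dimensional, for then $\kappa'$ lives on a matrix summand of $\widehat B$, and $\pi$ is faithful.

Suppose, then, that $L$ is infinite dimensional and $\rho$ is inequivalent to $\pi$. Take $\theta$ for $\pi$,
and take $m$ for $\epsilon=1/4$. Let $T\in\C_m(\pi)$ be a positive finite rank operator fixing a unit vector in
$VL$. We have $\rho(T)=0$ and $\pi\theta(T)=0$, while $\rho\theta(T)$ is positive and of finite rank. Put
$$ R=V^*TV+W^*\rho\theta(T)W. $$
Since $V^*\pi(c)V=W^*\rho(c)W$ for all $c\in B^{**}$, (\ref{bidual}) gives $\|[R,\kappa(b)]\|\leq1/2$ for
$b\in(B)_1$. By Kaplansky's density theorem, $\|[R,y]\|\leq1/2$ for all contractions $y$ on $L$. This is
impossible, because $R$ has the eigenvalues $0$ and $\|R\|\geq1$.

\smallskip
{\em Step 3. Let $\widehat Bp=F'\cap pAp$ be a summand of $\widehat B$, where $F$ is a matrix algebra with unit
$p$. Then $w\widehat Bw\subseteq B$ for some non-zero positive $w\in B$ with $w=wp$.}

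Let $f_{ij}$, $1\leq i,j\leq r$, be matrix units of $F$, and put $f=f_{11}$. The map $x\mapsto xf$ is a
homomorphism from $\widehat B$ onto $fAf$. Fix an irreducible $\pi$, a corresponding $\theta$, and a unit
vector $\xi\in\pi(f)H_\pi$ with vector state $\omega$. Then $\omega$ is pure on $\widehat B$, and hence on $B$.
Since $B$ is separable, there is a positive contraction $g\in B$ such that $\omega|_B$ is the only state of $B$
with value $1$ at $g$ (take $1-g$ strictly positive in the hereditary kernel of $\omega|_B$). By Step 2, the
same holds for $\widehat B$. Hence $\|g(1-p)\|<1$, and $\omega$ is the only state of $A$ with value $1$ at $gf$.

Choose continuous functions $\zeta_k:[0,1]\to[0,1]$ which decrease to the indicator of $\{1\}$, vanish on
$[0,\|g(1-p)\|]$, and equal $1$ near $1$. Then $e_k=\zeta_k(g)\in B$ satisfies $e_k\leq p$, and the sequence
$e_kf=\zeta_k(gf)$ peaks at $\omega$.

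Let $\epsilon=1/10$. Choose $m$ so that (\ref{rigid}) holds and $\|[h,f_{1i}]\|\leq\epsilon/(4r)$ for all
$h\in\C_m$ and all $i$. Take $T$ from Lemma \ref{central}(2) with $H_0=\Cb\xi$, and take $\Psi$ from Lemma
\ref{spread}. For large $k$ and every self-adjoint contraction $x=e_kx\in\widehat B$, the element
$h=\Psi(xf)$ lies in $2\C_m$ and satisfies $\|e_kfh-xf\|\leq\epsilon/(2r)$. Since
$$ e_k=\sum_if_{i1}(e_kf)f_{1i} \quad\text{and}\quad x=\sum_if_{i1}(xf)f_{1i}, $$
it follows that $\|e_kh-x\|\leq\epsilon$. If $\theta\neq0$, then $\theta(e_kf)$ peaks at $\omega\theta^{-1}$,
which is inequivalent to $\omega$. As $\theta(h)=\sum_j\theta(c_j)\theta(e_kf)\theta(xc_j^*)$, the second
relation in (\ref{excision}) gives $\|e_k\theta(h)\|\leq\epsilon$ for large $k$, uniformly in $x$.

Fix such a $k$ and put $B_k=\{b\in B:e_kb=b=be_k\}$. For $x$ as above and $v\in(B_k)_1$, the commutators
$[h-\theta(h),v]$ and $[x,v]$ differ by at most $4\epsilon$. So by (\ref{rigid}),
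\begin{equation}\label{small}
\dist([x,v],B)\leq6\epsilon.
\end{equation}

The algebra $B$ acts irreducibly on $\pi(f)H_\pi$. Its non-zero hereditary subalgebra $B_k$ acts there
faithfully and without rank one operators. Hence $B_k$ is not commutative, and so it contains an element $v_0$
of norm one with $v_0^2=0$. Using functional calculus, put
$$ v=v_0\max\{v_0^*v_0,1/2\}^{-1/2}, \qquad w=(v_0^*v_0-1/2)_+. $$
These are non-zero contractions in $B_k$ with $wv=0$ and $v^*vw=w$. Every self-adjoint contraction
$x\in\overline{w\widehat Bw}$ satisfies $e_kx=x$ and $x=-v^*[x,v]$. Thus $\dist(x,B)\leq3/5$ by (\ref{small}).
Compressing by $w^{1/l}$, $l\to\infty$, and taking real parts, we see that the distance from $x$ to the
self-adjoint part of $\overline{wBw}$ is at most $3/5$. Riesz's lemma now yields
$\overline{w\widehat Bw}=\overline{wBw}\subseteq B$.

\smallskip
{\em Step 4. We have $B=\widehat B$.}

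Let $p,w$ be as in Step 3. By Step 2, each irreducible representation of $Bp$ is the restriction of an
irreducible representation of the simple algebra $\widehat Bp$, and so it is faithful. Hence $Bp$ is simple,
and $p$ is a finite sum of elements of $BwB$. By Step 3, $\widehat Bp=p\widehat Bp\subseteq B$. So $B$ contains
all the infinite dimensional simple summands of $\widehat B$, and also the unit $p_0$ of the remaining finite
dimensional part. Finally, $\pi(Bp_0)$ is weakly dense in $\pi(\widehat Bp_0)$, so $Bp_0=\widehat Bp_0$.
\hfill$\Box$

\begin{theorem}\label{dichotomy}
Let $B$ be a $C^*$-subalgebra of a separable, simple, unital $C^*$-algebra $A$. If $B$ is tame, then
$\alpha(B)\sim B$ for all $\alpha\in\ainn(A)$. Otherwise $B$ is wild.
\end{theorem}
{\em Proof.}
Sufficiently close embeddings of a finite dimensional $C^*$-algebra are unitarily equivalent. So if $B$ is
tame and $\alpha\in\ainn(A)$, then $\alpha$ agrees with some $\Ad(u)$ on $F_0\oplus F$, and hence
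$\alpha(B)=uBu^*$. The second claim follows from Propositions \ref{rigidtame} and \ref{nonrigid}.
\hfill$\Box$

\begin{corollary}\label{cuntzcorollary}
A $C^*$-subalgebra of $\O_n$ is inner conjugate to all its images under $\aut(\O_n)$ if and only if it is tame.
All MASAs of $\O_n$, all infinite dimensional AF-subalgebras, and all proper $C^*$-subalgebras with trivial
relative commutant are wild. In particular, the conjugates of $\D_n$ are not classifiable by countable
structures up to inner conjugacy.
\end{corollary}
{\em Proof.}
We have $\aut(\O_n)=\ainn(\O_n)$. An infinite dimensional tame subalgebra has a summand isomorphic to a
non-zero corner of $\O_n$, so it is neither commutative nor AF. MASAs of $\O_n$ are infinite dimensional.
A tame subalgebra with trivial relative commutant equals $\O_n$.
\hfill$\Box$

\medskip
For MASAs, simplicity is not needed. Recall that $A$ is {\em subhomogeneous} if the dimensions of its
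irreducible representations are bounded, and {\em homogeneous} if they are all equal and finite.

\begin{theorem}\label{masas}
Let $A$ be a separable unital $C^*$-algebra. If $A$ is not subhomogeneous, then every MASA of $A$ is wild.
Moreover, $A$ has a wild MASA if and only if it is not a finite direct sum of homogeneous algebras.
\end{theorem}
{\em Proof.}
Let $D$ be a rigid MASA. By Proposition \ref{nonrigid}, the first claim will follow if we show that $A$ is
subhomogeneous. Take $m$ for $\epsilon=1/8$ and put $R=(m+1)^{2m}$. Let $\pi$ be irreducible, and let
$p_1,\ldots,p_r\in\pi(D)''$ be non-zero projections with sum $1$. Choose unit vectors $\xi_i\in p_iH_\pi$ and put
$\xi=r^{-1/2}\sum_i\xi_i$. Take $T$ from Lemma \ref{central}(2) with $H_0=\Cb\xi$. By (\ref{centre}), each
$s=\sum_i\pm p_i$ satisfies $\|[T,s]\|\leq1/2$, so $\langle Ts\xi,s\xi\rangle\geq1/2$. Averaging over the signs,
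we get
$$ \frac12\leq\frac1r\sum_i\langle T\xi_i,\xi_i\rangle\leq\frac Rr. $$
Hence $\dim\pi(D)\leq2R$ for every irreducible $\pi$.

Let $J$ be the intersection of the kernels of the irreducible representations of dimension at most $2R$, and
suppose that $J\neq0$. Among the irreducible $\pi$ with $\pi(J)\neq0$, choose one for which $l=\dim\pi(D)$ is
largest. Lift the minimal projections of $\pi(D)$ to orthogonal positive elements $d_1,\ldots,d_l\in D$. Let
$J_0$ be the intersection of $J$ with the $l$ closed ideals generated by the individual $d_i$. As $\ker\pi$ is
prime, $\pi(J_0)\neq0$. If $\rho$ is irreducible and $\rho(J_0)\neq0$, then the $\rho(d_i)$ form a basis of
$\rho(D)$, by maximality of $l$. They are then multiples of the minimal projections of $\rho(D)$. So $D$
commutes with $d_iJ_0d_i$ in every irreducible representation, and thus $d_iJ_0d_i\subseteq D$. Since $\pi(J_0)$
is weakly dense in $B(H_\pi)$, each $\pi(d_i)$ has rank one. Therefore $\dim H_\pi=l\leq2R$, contrary to
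$\pi(J)\neq0$. Hence $J=0$ and $A$ is subhomogeneous.

Now let $A$ be subhomogeneous, but not a finite direct sum of homogeneous algebras. Then for some $l$ there are
irreducible representations $\pi_k:A\to M_l(\Cb)$ converging pointwise to a reducible $\pi$. (Otherwise the
irreducible representations of each dimension would form a compact set, and would give a closed, hence clopen,
subset of the spectrum.) Unitary orbits are compact, so we may assume that the $\pi_k$ are pairwise
inequivalent. None of them vanishes on $\ker\pi$, since $\dim\pi(A)<l^2$. So $\bigoplus_k\pi_k$ maps $\ker\pi$
into, and therefore onto, $c_0(\Nb,M_l(\Cb))$. Choose projections $T\in\pi(A)'$ and $Q\in M_l(\Cb)$ with
$[T,Q]\neq0$, and a self-adjoint $a\in A$ with $\pi_k(a)=Q/k$ for all $k$. For each $m$ we have $T\in\C_m(\pi_k)$
when $k$ is large. By (\ref{centre}), a MASA containing $a$ is not rigid, and so it is wild.

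Finally, a finite direct sum of unital homogeneous algebras has continuous trace and compact spectrum. For such
an algebra $\ainn(A)=\inn(A)$, by \cite[Theorem 0.8]{RR}, and no subalgebra is wild.
\hfill$\Box$

\medskip
We leave open the description of the wild subalgebras, other than those covered by Theorem \ref{masas}, in
algebras which are not simple.


\section{The outer automorphism group}

The group $\out(A)=\aut(A)/\inn(A)$ acts on the inner conjugacy classes of subalgebras of $A$. We now show that
the behaviour found in \cite{CHS} for Bogolubov automorphisms is shared by all outer automorphisms, once the
subalgebra is in generic position. A related Baire category argument, for commutators of automorphisms of
Kirchberg algebras, appears in \cite[Lemma 3]{Co}.

We use two known facts about a separable simple $C^*$-algebra $A$. Every outer automorphism of $A$ carries some
pure state to an inequivalent one, \cite{Ki}, and $\ainn(A)$ acts transitively on the pure states of $A$,
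\cite{KOS}.

\begin{theorem}\label{outer}
Let $A$ be separable, simple and unital, let $B\subseteq A$ be a $C^*$-subalgebra which is not tame, and let
$\theta\in\aut(A)$ be outer. Then the set
$$ Y=\{\alpha\in\ainn(A) : \theta(\alpha(B))\sim\alpha(B)\} $$
is meagre in $\ainn(A)$.
\end{theorem}
{\em Proof.}
Suppose not. The set $Y$ is analytic and invariant under left multiplication by the dense subgroup $\inn(A)$.
So it is comeagre, by the topological zero-one law, \cite[8.46]{Ke}. Put $\theta_\alpha=\alpha^{-1}\theta\alpha$,
and let $(u_j)$ be dense in $\U(A)$. By (\ref{cover}), for each $l\geq1$ the closed sets
$$ Y_{l,j}=\{\alpha\in\ainn(A) : \dk(\theta_\alpha(B),u_jBu_j^*)\leq l^{-2}\}, \qquad j\in\Nb, $$
cover $Y$. Hence the union $U_l$ of their interiors is dense.

We claim that $B$ is $\theta_\alpha$-rigid for each $\alpha\in\bigcap_lU_l$. Fix $l$, put $t=1/l$, and choose $j$
with $\alpha$ in the interior of $Y_{l,j}$. For large $m$ and all $h\in\C_m$, the automorphism
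$\beta=\alpha\Ad(e^{-ith})$ lies in $Y_{l,j}$ as well. We have $\theta_\beta=\Ad(w)\theta_\alpha$ with
$w=e^{ith}e^{-it\theta_\alpha(h)}$. So (\ref{taylor}), applied to $\theta_\alpha(B)$, gives
$$ \dist([h-\theta_\alpha(h),\theta_\alpha(b)],\theta_\alpha(B))\leq10t, \qquad h\in\C_m,\ b\in(B)_1. $$
Since $\theta_\alpha(\C_{m'})\subseteq\C_m$ for large $m'$, the claim follows on applying $\theta_\alpha^{-1}$.

Now let $\pi$ be an irreducible representation with a vector state $\omega$, and put
$Z=\{\alpha\in\ainn(A):\pi\theta_\alpha\perp\pi\}$. Equivalent pure states are conjugate by a unitary of $A$, and
inequivalent ones are at distance $2$. So the complement of $Z$ is the union of the closed sets
$\{\alpha:\|\omega\theta_\alpha-\omega\Ad(u_j)\|\leq1\}$. By the two facts recalled above, there is an
$\alpha\in\ainn(A)$ such that $\omega\alpha^{-1}\theta$ and $\omega\alpha^{-1}$ are inequivalent, and this
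$\alpha$ lies in $Z$. As $Z$ is invariant under left multiplication by $\inn(A)$, it is a dense $G_\delta$-set.
Hence $Z$ meets $\bigcap_lU_l$. Thus the hypothesis of Proposition \ref{rigidtame} holds, and $B$ is tame,
a contradiction.
\hfill$\Box$

\begin{corollary}\label{core}
Let $A$ and $B$ be as in Theorem \ref{outer}.
\begin{itemize}
\item[(1)] An automorphism of $A$ is inner if and only if it maps each conjugate of $B$ to an inner conjugate of
that algebra.
\item[(2)] Every countable subgroup of $\out(A)$ has a free orbit on the set of inner conjugacy classes of
conjugates of $B$.
\item[(3)] The image of $\{\theta\in\aut(A):\theta(B)=B\}$ in $\out(A)$ contains no non-trivial normal subgroup
of $\out(A)$.
\end{itemize}
\end{corollary}
{\em Proof.}
Claims (1) and (2) follow from Theorem \ref{outer} and the Baire category theorem. A normal subgroup as in (3)
fixes the class of every conjugate of $B$, so it is trivial by (1).
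\hfill$\Box$

\medskip
For $\D_n\subseteq\O_n$, claims (1) and (3) also follow from \cite{CHS} together with Conti's recent theorem that
$\out(\O_n)$ is simple, \cite{Co}.


\end{document}
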